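\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{typearea}\typearea{13}
\usepackage{amsmath,amssymb,cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qedm}{\rule{1.5mm}{3mm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cut}{\hat{\rho}}
\newcommand{\SC}{H^2(G,\mathrm{U}(1)_{\fp})}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

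\begin{document}
\begin{flushright}
\footnotesize Claude. Autonomous unpublished manuscript
\end{flushright}

\noindent
{\Large\bf A short proof of the general Lieb-Schultz-Mattis type\\ theorems for quantum spin chains}
\par\bigskip

\begin{quote}
\small
We give short, self-contained proofs of the theorems of Ogata, Tachikawa, and Tasaki on pure split states of quantum spin chains with unitary or antiunitary on-site symmetry.
For a translation invariant state, we show that inserting one extra site does not change the GNS representation.
Schur's lemma then forces the projective representation on that site to have trivial class.
The argument needs no edge states, no index, and no theory of type~I factors.
We also prove the theorem for reflection symmetry, and its extension to a junction of $m$ chains, with one more elementary lemma.
The symmetry group need not be finite.
\end{quote}

\tableofcontents

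\section{Introduction}
\label{s:intro}
Symmetry alone can prevent a quantum spin chain from having a unique gapped ground state.
The first results of this kind, by Lieb, Schultz, and Mattis \cite{LSM} and Affleck and Lieb \cite{AL}, relied on a continuous symmetry.
Chen, Gu, and Wen \cite{CGW} predicted the same obstruction for every translation invariant chain whose sites carry a nontrivial projective representation.
A counterpart for reflection about a site was proposed by Fuji \cite{Fuji} and by Po, Watanabe, Jian, and Zaletel \cite{PWJZ}.
See \cite{Tasaki,ZC} for reviews.

The rigorous treatment rests on Matsui's discovery that a unique gapped ground state has the split property \cite{Matsui2}.
Ogata and Tasaki \cite{OT}, extending \cite{Matsui1}, settled the translation invariant case for $\Z_2\times\Z_2$ and for time reversal.
They represented the Cuntz algebra in the type~I factor generated by a half-infinite chain.
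Ogata, Tachikawa, and Tasaki \cite{OTT} then proved both predictions for all finite groups and all pure split states.
Their proof attaches Ogata's edge index \cite{Ogata1} to each half-infinite chain, by way of the same factor and Wigner's theorem.
It then uses two identities.
One, from \cite{Ogata2}, relates the two sides of a cut, and the other describes what happens when the cut is moved.

More recently, Kapustin and Sopenko \cite{KS} derived the theorem for translations and unitary symmetries from a degree-3 anomaly index for locality-preserving automorphisms.
Liu, Yi, and Zou \cite{LYZ} extended this approach to antiunitary symmetries.
These works also cover symmetries that are not on-site, and they require correspondingly more machinery.

\medskip

Here we prove the theorems of \cite{OTT}, stated as Theorems~\ref{T:trans}, \ref{T:ref}, and \ref{T:star} below, from the GNS construction, Schur's lemma, and the spectral theorem.

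The main simplification concerns translations.
The proofs above first extract a Hilbert space, or a sector, for a half-infinite chain.
We find that this step can be omitted.
The GNS space $\cH$ of the \emph{whole} chain satisfies $\cH\cong\fh\otimes\cH$, compatibly with the symmetry up to phases, where $\fh$ is the space of one spin.
This follows in a few lines from the definition of the split property, and it implies the theorem at once.

For reflections the theorem asserts that a certain cohomology class exists, and we do use one edge representation to produce it.
We construct it by a direct counting argument, and need neither Wigner's theorem nor the two index identities.

\medskip

Several ideas behind our argument are due to others.
It is well known in physics that a translation defect amounts to an additional site, and so carries the projective representation of that site \cite{CZBVB,CW,CS}.
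A unitary $\cH\cong\fh\otimes\cH$ is the same thing as a family of Cuntz isometries, so the closest rigorous precedent is the half-chain argument of \cite{Matsui1,OT}.
Kapustin and Sopenko \cite{KS} use the fact that a symmetry truncated to an automorphism of half the chain preserves the sector of a split state.
We use an analogous fact for the truncated translation, which is not an automorphism.
Lemmas~\ref{L:class}--\ref{L:factor} below are textbook facts \cite{BR}, and Lemma~\ref{L:irred} is a form of the known relation between normal product states and type~I factors \cite{Buchholz,Matsui1}.
We prove all four.
To our knowledge, what is new is the direct insertion of a site in the GNS representation of the whole chain, which makes Lemma~\ref{L:irred} unnecessary for translations.

\paragraph{Standard spin chains}
We recall what the theorems say in the most familiar cases.
Put a spin of size $S_x$ at each $x\in\Z$, with $\sup_xS_x<\infty$, and take an interaction whose range and strength are uniformly bounded.
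Suppose that it is invariant either under time reversal or under the group $\Z_2\times\Z_2$ of $\pi$-rotations about the coordinate axes.

\begin{corollary}[\cite{OT}]
\label{C:trans}
If the model is translation invariant and $2S_0$ is odd, then it does not have a unique gapped ground state.
\end{corollary}

\begin{corollary}[\cite{OTT}]
\label{C:ref}
If the model is invariant under $x\mapsto-x$ and $2S_0$ is odd, then it does not have a unique gapped ground state.
\end{corollary}

As in \cite{OTT}, Matsui's theorem is used only to pass from the theorems to these corollaries.

\section{Outline of the argument}
\label{s:outline}

\paragraph*{Projective representations and their classes}
Fix a group $G$ and a homomorphism $\fp:G\to\{1,-1\}$.
For a complex number $z$, let $z^g=z$ if $\fp(g)=1$ and $z^g=\bar z$ otherwise.
A projective representation is a family of operators $V(g)$, unitary for $\fp(g)=1$ and antiunitary otherwise, with $V(e)=\Id$ and
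\begin{equation}
V(g)V(h)=\varphi(g,h)\,V(gh),\qquad|\varphi(g,h)|=1.
\end{equation}
It is called genuine if $\varphi=1$.
The function $\varphi$ is a 2-cocycle, that is, $\varphi(g,h)^f\varphi(f,gh)=\varphi(f,g)\varphi(fg,h)$.
Multiplying $V(g)$ by phases $\psi(g)$ multiplies $\varphi(g,h)$ by $\psi(g)\psi(h)^g/\psi(gh)$.
Cocycles modulo such factors form the abelian group $\SC$, written additively, and the image of $\varphi$ is the \emph{class} of $V$.
Cocycles multiply under tensor products, so classes add.

\paragraph*{Inserting a site}
Let $\rho$ be a pure split state, invariant under $G$ and under translations.
Its GNS space $\cH$ carries a genuine representation $U$ of $G$.
Discard all correlations across the bond $(0,1)$, and call the resulting state $\cut$.
By the split property, $\cut$ still has a density matrix on $\cH$.

Now discard the spin at site $1$ and close the gap by sliding the right half of the chain to the left.
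This does not change $\cut$, because its two halves are uncorrelated and the right half is invariant under the shift.
Write $\cH=\fh\otimes\cH'$, where $\fh$ belongs to the discarded spin.
Then $\cH$ and $\cH'$ are two irreducible representations of the chain, and $\cut$ has a density matrix in both.
They must therefore be equivalent, so that
\begin{equation}
\cH\cong\fh\otimes\cH.
\label{e:outline1}
\end{equation}
The symmetry acts by $U$ on the left and by $v\otimes U$ on the right, where $v$ is the action on one spin.
If $c$ is the class of $v$, comparison gives $0=c+0$.

\paragraph*{Removing identical legs}
A reflection invariant chain consists of a central spin and two identical legs.
Once an irreducible representation $\cK$ of one leg has been split off from $\cH$, the same principle about density matrices splits off a second copy.
We get $\cH\cong\cK\otimes\cK\otimes\fh_0$.
Comparison now gives $0=2s+c_0$, where $s$ and $c_0$ are the classes of the actions on $\cK$ and on the central spin.

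\section{Setting and main results}
\label{s:setting}

\paragraph*{Algebras, representations, and split states}
Each site $x$ has a finite-dimensional Hilbert space $\fh_x$.
For a set $\Gamma$ of sites, $\fA_\Gamma$ is the C$^*$-algebra $\bigotimes_{x\in\Gamma}B(\fh_x)$.
On the chain we write $\fA=\fA_\Z=\fA_\rL\otimes\fA_\rR$, with $\rL=\{x\le0\}$ and $\rR=\{x\ge1\}$.

Representations of these algebras are linear unital $*$-representations.
An intertwiner from $\kappa$ to $\pi$ is a bounded linear operator $X$ with $X\kappa(A)=\pi(A)X$ for all $A$.
We say that $\pi$ \emph{contains} $\kappa$ if there is an isometric intertwiner, and write $\pi\cong\kappa$ if there is a unitary one.
A state is \emph{normal in} $\pi$ if it equals $\Tr[D\pi(\cdot)]$ for some density matrix $D$.
Two states are quasi-equivalent if their GNS representations have the same normal states \cite[Section~2.4]{BR}.
Recall that the GNS representation of a pure state is irreducible.

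\begin{definition}
\label{D:split}
A pure state $\rho$ on $\fA$ is split if it is quasi-equivalent to the product $\cut=\rho|_{\fA_\rL}\otimes\rho|_{\fA_\rR}$.
\end{definition}

We shall use only the consequence that $\cut$ is normal in the GNS representation of $\rho$.

\paragraph*{On-site symmetry}
Let $v_x$ be a projective representation of $G$ on $\fh_x$, of class $c_x$.
Conjugation by $v_x(g)$ at every site defines a $*$-automorphism $\Xi_g$ of $\fA$, which is antilinear when $\fp(g)=-1$.
One has $\Xi_g\Xi_h=\Xi_{gh}$.
A state $\rho$ is $G$-invariant if $\rho(\Xi_g(A))=\rho(A)^g$ for all $g$ and $A$.
A projective representation $V$ \emph{implements} $\Xi$ in a representation $\pi$ if
\begin{equation}
V(g)\,\pi(A)\,V(g)^*=\pi(\Xi_g(A))\quad\text{for all $g$ and $A$.}
\end{equation}

\paragraph*{Translation symmetry}
Suppose that $\fh_x=\fh$ and $v_x=v$ for all $x$, and let $c$ be the class of $v$.
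The shift $x\mapsto x+1$ defines an automorphism $\tau$ of $\fA$.

\begin{theorem}
\label{T:trans}
If there is a $G$-invariant pure split state $\rho$ with $\rho\circ\tau=\rho$, then $c=0$.
\end{theorem}

\paragraph*{Reflection symmetry}
Suppose instead that $\cR$ is a linear involutive $*$-automorphism of $\fA$ that maps each $\fA_{\{x\}}$ onto $\fA_{\{-x\}}$.
The symmetry at $-x$ is required to be the mirror image of that at $x$, which means $\cR\,\Xi_g=\Xi_g\cR$.\footnote{%
This relation is assumed in the proof in \cite[Section~5]{OTT}, and it cannot be dropped.
Stack the two oppositely dimerized states of a spin-$\frac12$ chain, let $\Z_2\times\Z_2$ act on one layer only, and let $\cR$ reflect the chain and exchange the layers.
The resulting state is pure, split, and invariant, although $c_0$ is not of the form $2c$.}

\begin{theorem}
\label{T:ref}
If there is a $G$-invariant pure split state $\rho$ with $\rho\circ\cR=\rho$, then $c_0=2c$ for some $c\in\SC$.
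\end{theorem}

More generally, take a central site $o$ and $m$ legs $\{(i,x)\mid x\ge1\}$, where $i=1,\ldots,m$.
Assume that $\fh_{(i,x)}$ and $v_{(i,x)}$ do not depend on $i$, and let $\Z_m$ permute the legs cyclically.
Definition~\ref{D:split} applies to this system with $\rR$ the first leg and $\rL$ its complement.

\begin{theorem}
\label{T:star}
If this system has a pure split state $\rho$ invariant under $G$ and $\Z_m$, then $c_o=mc$ for some $c\in\SC$.
\end{theorem}

For finite $G$, these are the three theorems of \cite[Section~3]{OTT}.

\section{Factorizations of the GNS space and the proofs of theorems}
\label{s:proofs}

\paragraph*{Basic facts about irreducible representations}
Below, $\fB$ and $\fC$ are the algebras of two disjoint sets of sites.
All lemmas are proved in section~\ref{s:lemmas}.

\begin{lemma}
\label{L:class}
Let $\pi$ be the GNS representation of a $G$-invariant pure state.
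Then a genuine representation $U$ implements $\Xi$ in $\pi$.
Any projective representation that implements $\Xi$ in a representation equivalent to $\pi$ has class $0$.
\end{lemma}

\begin{lemma}
\label{L:share}
Let $\kappa$ and $\pi$ be representations of $\fB$, with $\kappa$ irreducible.
If some state is normal in both, then $\pi$ contains $\kappa$.
If $\pi$ is also irreducible, then $\pi\cong\kappa$.
\end{lemma}

\begin{lemma}
\label{L:factor}
Let $\pi$ be an irreducible representation of $\fB\otimes\fC$ whose restriction to $\fB$ contains an irreducible representation $\kappa$.
Then $\pi\cong\kappa\otimes\pi'$ for an irreducible representation $\pi'$ of $\fC$.
\end{lemma}

Every representation of a matrix algebra $B(\fh_x)$ contains the defining representation $\mathrm{id}$.
Thus Lemma~\ref{L:factor} always allows us to split off a single spin.

\paragraph*{Proof of Theorem~\ref{T:trans}}
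Let $\pi$ be the GNS representation of $\rho$.
Moving the right half of the chain by one step gives a $*$-isomorphism
\begin{equation}
\gamma:\fA\to\fA_{\Z\setminus\{1\}},\qquad
\gamma(A_\rL A_\rR)=A_\rL\,\tau(A_\rR)\quad(A_\rL\in\fA_\rL,\ A_\rR\in\fA_\rR).
\end{equation}
It commutes with each $\Xi_g$.
It also satisfies $\cut\circ\gamma=\cut$, since
\begin{equation}
\cut(\gamma(A_\rL A_\rR))=\rho(A_\rL)\,\rho(\tau(A_\rR))=\cut(A_\rL A_\rR).
\label{e:fixed}
\end{equation}

Split off the spin at site $1$.
Then $\pi$ is equivalent to a representation of the form
\begin{equation}
a\,\gamma(A)\longmapsto a\otimes\pi'(A)\qquad(a\in\fA_{\{1\}},\ A\in\fA),
\label{e:insert}
\end{equation}
where $\pi'$ is an irreducible representation of $\fA$.
By the split property, $\cut$ has a density matrix in the representation \eqref{e:insert}.
Its partial trace over $\fh$ is a density matrix for $\cut\circ\gamma=\cut$ in $\pi'$.
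Hence $\pi'\cong\pi$ by Lemma~\ref{L:share}, and we may take $\pi'=\pi$.

Now $v\otimes U$ implements $\Xi$ in \eqref{e:insert}.
Its class is $c$, because $U$ is genuine.
Lemma~\ref{L:class} gives $c=0$.~\qedm

\paragraph*{An irreducible representation of one leg}
The remaining two theorems need one further fact.

\begin{lemma}
\label{L:irred}
Let $\pi$ be an irreducible representation of $\fB\otimes\fC$ in which a product state $\omega_1\otimes\omega_2$ is normal.
Then the restriction of $\pi$ to $\fB$ contains an irreducible representation.
\end{lemma}

\paragraph*{Proof of Theorems~\ref{T:ref} and \ref{T:star}}
Use the geometric symmetry to identify the algebra of each leg with $\fB=\fA_\rR$.
For Theorem~\ref{T:ref}, this means that $m=2$, $o=0$, and $\cR$ identifies $\fB$ with $\fA_{\{x\le-1\}}$.
Then $\fA=\fB^{\otimes m}\otimes B(\fh_o)$, the action $\Xi$ is the same on all legs, and $\rho$ restricts to the same $G$-invariant state $\omega$ on all legs.
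Let $(\cH,\pi,\Omega)$ be the GNS triple of $\rho$.

Lemma~\ref{L:irred}, applied to $\cut$, and Lemma~\ref{L:factor} give $\pi\cong\kappa\otimes\pi_1$, with $\kappa$ and $\pi_1$ irreducible representations of the first leg and of the rest.
A partial trace of $|\Omega\rangle\langle\Omega|$ gives a density matrix $D$ for $\omega$ in $\kappa$.
The other partial trace shows that $\omega$ is also normal in the restriction of $\pi_1$ to the second leg.
So $\pi_1\cong\kappa\otimes\pi_2$ with $\pi_2$ irreducible, by Lemmas~\ref{L:share} and \ref{L:factor}.
After all legs have been removed in this way, an irreducible representation of $B(\fh_o)$ remains.
Therefore
\begin{equation}
\pi\cong\kappa^{\otimes m}\otimes\mathrm{id}.
\label{e:legs}
\end{equation}

We next implement $\Xi$ in $\kappa$.
On the space of $\kappa$, let $C_g$ be the identity if $\fp(g)=1$, and any antiunitary operator otherwise.
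Then $\kappa_g(B)=C_g^*\,\kappa(\Xi_g(B))\,C_g$ is a linear irreducible representation of $\fB$.
The state $\omega$ is normal in it, because
\begin{equation}
\Tr\bigl[C_g^*DC_g\,\kappa_g(B)\bigr]=\omega(\Xi_g(B))^g=\omega(B).
\end{equation}
By Lemma~\ref{L:share}, $\kappa_g=Y_g\,\kappa(\cdot)\,Y_g^*$ for a unitary $Y_g$, and we take $Y_e=\Id$.
The operators $V(g)=C_gY_g$ satisfy $V(g)\kappa(B)V(g)^*=\kappa(\Xi_g(B))$.
Hence the unitary $V(g)V(h)V(gh)^*$ commutes with $\kappa$, and is a phase by Schur's lemma.
So $V$ is a projective representation, say of class $s$.

Finally, $V^{\otimes m}\otimes v_o$ implements $\Xi$ in the right-hand side of \eqref{e:legs}.
Lemma~\ref{L:class} gives $ms+c_o=0$, and we take $c=-s$.~\qedm

\paragraph*{Proof of the corollaries}
We quote the following theorem of Matsui \cite{Matsui2}, which rests on Hastings' area law \cite{Hastings}; see also \cite[Section~2.1]{Tasaki}.
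\emph{On a chain with uniformly bounded local dimensions, a unique gapped ground state of a uniformly bounded finite-range interaction is pure and split.}
By uniqueness, this state has all the symmetries of the interaction.

For both symmetries in section~\ref{s:intro}, $\SC$ has two elements.
Thus Theorem~\ref{T:trans} or \ref{T:ref} gives $c_0=0$.
But if $2S_0$ is odd, the $\pi$-rotations of the spin at the origin anticommute, and its time reversal squares to $-\Id$.
No change of phases removes either sign, so $c_0\ne0$.~\qedm

\section{Proof of Lemmas}
\label{s:lemmas}
Schur's lemma says that only scalars commute with an irreducible representation $\kappa$.
If $X$ and $Y$ are intertwiners from $\kappa$ to $\pi$, then $X^*Y$ is therefore a scalar.
In particular, a nonzero $X$ is a multiple of an isometry.
Its range is closed and invariant, so $X$ is onto if $\pi$ is irreducible.

\medskip
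\noindent\underline{Proof of Lemma~\ref{L:class}}:
Let $\Omega$ be the GNS vector, and set $U(g)\pi(A)\Omega=\pi(\Xi_g(A))\Omega$.
This map preserves norms because the state is invariant.
It thus extends to a genuine representation that implements $\Xi$.
If $W$ also implements $\Xi$ in $\pi$, then $W(g)U(g)^*$ is a unitary commuting with $\pi$, and hence a phase.
So $W$ has class $0$.
Conjugation by a unitary intertwiner does not change the cocycle.~\qedm

\medskip
\noindent\underline{Proof of Lemma~\ref{L:share}}:
Diagonalize the two density matrices to write the state as
\begin{equation}
\omega(B)=\sum_j\langle\xi_j,\kappa(B)\xi_j\rangle=\sum_k\langle\eta_k,\pi(B)\eta_k\rangle.
\end{equation}
The map $(\kappa(B)\xi_j)_j\mapsto(\pi(B)\eta_k)_k$ is isometric, since both vectors have squared norm $\omega(B^*B)$.
Extend it by continuity, and by zero on the orthogonal complement of its domain.
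The result is a nonzero intertwiner from $\bigoplus_j\kappa$ to $\bigoplus_k\pi$.
One of its blocks is a nonzero intertwiner from $\kappa$ to $\pi$.~\qedm

\medskip
\noindent\underline{Proof of Lemma~\ref{L:factor}}:
Let $\cN$ be the space of intertwiners from $\kappa$ to $\pi|_\fB$.
The inner product defined by $X^*Y=\langle X,Y\rangle\Id$ induces the operator norm, so $\cN$ is a nonzero Hilbert space.
It carries the representation $\pi'(C)X=\pi(\Id\otimes C)X$ of $\fC$.
The map $\xi\otimes X\mapsto X\xi$ is an isometric intertwiner from $\kappa\otimes\pi'$ to $\pi$.
Since $\pi$ is irreducible, this map is onto and $\pi'$ is irreducible.~\qedm

\medskip
\noindent\underline{Proof of Lemma~\ref{L:irred}}:
Let $(\cH_i,\pi_i)$ be the GNS representation of $\omega_i$.
By Lemma~\ref{L:share}, there is an isometric intertwiner $J$ from $\pi$ to $\pi_1\otimes\pi_2$.
Choose a unit vector $\eta\in\cH_2$ for which the operator $T\xi=J^*(\xi\otimes\eta)$ is nonzero.
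Then $T$ is an intertwiner from $\pi_1$ to $\pi|_\fB$, so $T^*T$ commutes with $\pi_1$.
For some $\delta>0$, the spectral subspace $\cL$ of $T^*T$ for $[\delta,\infty)$ is nonzero, and it is $\pi_1$-invariant.

Let $E$ be the projection onto a nonzero closed invariant subspace of $\cL$.
The operator $J^*(E\otimes\Id)J$ commutes with $\pi$, so it equals $w(E)\Id$ for a number $w(E)\ge0$.
For a unit vector $\xi$ in the range of $E$ we have
\begin{equation}
\delta\le\|T\xi\|^2=\|J^*(E\otimes\Id)(\xi\otimes\eta)\|^2\le\|J^*(E\otimes\Id)\|^2=w(E).
\end{equation}
For mutually orthogonal projections, the numbers $w(E)$ add up to at most $1$.
An orthogonal decomposition of $\cL$ into nonzero closed invariant subspaces thus has at most $1/\delta$ summands.
In a decomposition with the largest number of summands, each summand is irreducible.
The restriction of $T$ to any of them is a nonzero intertwiner into $\pi|_\fB$.~\qedm

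\section{Discussion}
\label{s:discussion}
We have obtained the theorems of \cite{OTT} by factorizing the GNS representation of the whole system and comparing two implementations of the symmetry.
For translations the conclusion has a concrete form.
Since $U(g)\Omega=\Omega$, the subspace $\fh\otimes\Omega$ in \eqref{e:outline1} is invariant.
The single spin therefore appears, up to phases, as a subrepresentation of the genuine representation $U$.

The proofs use less than the full geometric symmetry.
Equation \eqref{e:fixed} requires $\rho\circ\tau=\rho$ only on $\fA_\rR$.
Theorems~\ref{T:ref} and \ref{T:star} require only that $\rho$ have the same restriction to each leg.
The correlations among the legs and the center need not be symmetric.

The class $s$ in section~\ref{s:proofs} is Ogata's edge index.
That index remains essential for classifying phases \cite{Ogata1,Ogata2}, although Theorem~\ref{T:trans} does not need it.
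We have not simplified the derivation of the split property from a spectral gap, and we have not treated the more general symmetries of \cite{KS,LYZ}.

\appendix
\section{Compact Lie groups}
\label{a:Lie}
The proofs above apply to any abstract group.
For a compact Lie group $G$, one wants the conclusions in the cohomology of Mackey and Moore \cite{Mackey,Moore}, where $\varphi$ and $\psi$ are Borel functions.
In \cite[Appendix~A]{OTT}, connected semisimple groups are handled through finite subgroups and the general case is sketched; see also \cite{KS}.
Here we only have to check the regularity of the operators already constructed.

Assume that $\fp$ is continuous, that each $v_x$ is Borel, and that $g\mapsto\Xi_g(A)$ is norm continuous for every single-site $A$.
Continuity then holds for all $A\in\fA$, so $U$ is strongly continuous.

\paragraph{Translations}
The proof of Lemma~\ref{L:class} shows that the equivalence \eqref{e:outline1} carries $U(g)$ to $u(g)\otimes U(g)$, where $u(g)$ is $v(g)$ times a phase.
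Restricting to $\fh\otimes\Omega$ shows that $u$ is a continuous genuine representation.
The phase is then Borel, so the Borel class of $v$ vanishes.

Suppose in particular that $G$ is connected and semisimple, and that $v$ comes from a representation $\tilde v$ of its universal cover.
Then $\tilde v$ and the pullback of $u$ differ by a continuous character of the cover, which must be trivial.
Hence the fundamental group of $G$ acts trivially on $\fh$, which is the conclusion in \cite[Appendix~A]{OTT}.

\paragraph{Reflections and junctions}
In the factorization $\pi\cong\kappa\otimes\pi_1$ of section~\ref{s:proofs}, we have $U(g)=V(g)\otimes W(g)$, where $W(g)$ is $V(g)^{\otimes(m-1)}\otimes v_o(g)$ times a phase.
Take an orthonormal basis $\eta_1,\eta_2,\ldots$ of the separable space of $\pi_1$, and put $J_k\xi=\xi\otimes\eta_k$.
The operators
\begin{equation}
J_k^*\,U(g)\,J_1=\langle\eta_k,W(g)\eta_1\rangle\,V(g)
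\end{equation}
are strongly continuous in $g$.
For each $g$, take the first nonzero one and normalize it.
This fixes the phases of $V$ so that $V$ is Borel and $V(e)=\Id$.
Its cocycle and the phase relating $V^{\otimes m}\otimes v_o$ to $U$ are then Borel.
Thus $ms+c_o=0$ holds in Borel cohomology.

\end{document}
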